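\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Ric{\operatorname{Ric}}
\def\id{\operatorname{id}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}

\begin{document}
\title[Shrinking solitons with positive isotropic curvature]{\bf A Short Proof of the Classification of Four-Dimensional Shrinking Solitons with Positive Isotropic Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Ni and Wang proved that a complete four-dimensional gradient shrinking Ricci soliton with positive isotropic curvature is covered by $\mathbb S^4$ or $\mathbb S^3\times\R$. We derive their theorem from the subharmonicity of one smooth function of the curvature. No earlier classification of solitons is used.
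\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian manifold and $f$ a smooth function on it. One calls $(M,g,f)$ a gradient shrinking Ricci soliton if
\begin{equation}\label{soliton}
\Ric+\nabla\nabla f=\frac12 g .
\end{equation}
Such solitons model singularities of the Ricci flow \cite{Ham95}. The manifold has positive isotropic curvature, a notion due to Micallef and Moore \cite{MM88}, if
\begin{equation}\label{pic}
R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}>0
\end{equation}
for every orthonormal four-frame. Hamilton \cite{Ham97} showed that the four-dimensional Ricci flow preserves this condition. Ni and Wallach \cite{NW08} classified the four-dimensional solitons satisfying it under further sign, pinching and growth hypotheses on the curvature, and Li, Ni and Wang \cite{LNW} removed those hypotheses. Later work includes that of Cao and Xie \cite{CX} on half positive isotropic curvature, and that of Naff \cite{Naff} and Brendle and Tsiamis \cite{BT} in higher dimensions under the stronger assumption of uniformly positive isotropic curvature. The aim of this note is to give a simpler proof of the result of \cite{LNW}.

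\begin{theorem}[Li--Ni--Wang]\label{main}
Let $(M^4,g,f)$ be a complete gradient shrinking Ricci soliton with positive isotropic curvature. Then its universal cover is isometric to a round sphere $\mathbb S^4$ or a round cylinder $\mathbb S^3\times\R$.
\end{theorem}

Write $S$ for the scalar curvature and $W$ for the Weyl tensor acting on two-forms. The proof consists in showing that
\begin{equation}\label{function}
\frac{4|\Ric|^2}{S^2}-\log\det\Big(\id-\frac{6W}{S}\Big)
\end{equation}
is subharmonic with respect to the measure $S^2e^{-f}dV$, and integrating by parts.

\section{Preliminaries}

We first list the standard facts on solitons that are needed. Put $\Delta_f=\Delta-\nabla_{\nabla f}$. The following identities are due to Hamilton \cite{Ham95}.

\begin{lemma}\label{identities}
On a gradient shrinking Ricci soliton, after a constant is added to $f$,
\[
S+|\nabla f|^2=f,\qquad \Delta_fS=S-2|\Ric|^2 .
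\]
\end{lemma}

The only global estimate we quote is Morgan's theorem on weighted volume \cite{Mor}; see also \cite[Theorem 4.1]{WW}.

\begin{lemma}\label{volume}
If $(M,g)$ is complete and $\Ric+\nabla\nabla f\ge\frac12g$, then $\int_Me^{-f}<\infty$.
\end{lemma}

Fix $o\in M$. For $r\ge1$ let $\eta_r=\min\{1,(2-d(o,\cdot)/r)_+\}$. This is a compactly supported Lipschitz function, equal to $1$ on $B_o(r)$, with $|\nabla\eta_r|\le1/r$. The next lemma also follows from the $L^2$ estimate of Munteanu and Sesum \cite{MS13}, but when $S>0$ it has a quick direct proof.

\begin{lemma}\label{cutoff}
On a complete gradient shrinking Ricci soliton with $S>0$,
\[
\lim_{r\to\infty}\int_M|\nabla\eta_r|^2|\Ric|^2e^{-f}=0 .
\]
\end{lemma}

\begin{proof}
Multiplying the equation for $\Delta_fS$ by $\eta_r^2e^{-f}/S$ and integrating, we get
\begin{align*}
2\int_M\eta_r^2\frac{|\Ric|^2}{S}e^{-f}
&=\int_M\big(\eta_r^2+2\eta_r\langle\nabla\eta_r,\nabla\log S\rangle-\eta_r^2|\nabla\log S|^2\big)e^{-f}\\
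&\le\int_M\big(\eta_r^2+|\nabla\eta_r|^2\big)e^{-f}\le2\int_Me^{-f}.
\end{align*}
So $|\Ric|^2e^{-f}/S$ is integrable, by Lemma \ref{volume}. Lemma \ref{identities} gives $S\le f$ and $|\nabla\sqrt f|\le\frac12$, hence $S\le(\sqrt{f(o)}+r)^2$ on $B_o(2r)$. Thus $S|\nabla\eta_r|^2$ is bounded independently of $r$ and vanishes on $B_o(r)$. Dominated convergence finishes the proof.
\end{proof}

Now let $M$ be four-dimensional and oriented. We normalize the curvature operator $R$ to be the identity on the unit sphere, and use Hilbert--Schmidt norms for matrices. With respect to the parallel splitting $\wedge^2=\wedge_+\oplus\wedge_-$,
\[
R=\begin{pmatrix}A&B\\B^t&C\end{pmatrix},\qquad A=\frac S{12}\id+W^+,\qquad C=\frac S{12}\id+W^- .
\]
Setting $\tau=S/4$, one has
\begin{equation}\label{traces}
\tr A=\tr C=\tau,\qquad|\Ric|^2=4(\tau^2+|B|^2).
\end{equation}
Condition \eqref{pic} holds exactly when the sum of any two eigenvalues of $A$ is positive and the same is true of $C$ \cite{Ham97}. In particular it implies $S>0$. On a soliton, Hamilton's evolution equations \cite{Ham86} take the following form; see \cite[Section 2]{CX} for the present normalization.

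\begin{proposition}\label{blocks}
On an oriented four-dimensional gradient shrinking Ricci soliton,
\begin{align*}
\Delta_fA&=A-2(A^2+2A^\#+BB^t),\\
\Delta_fB&=B-2(AB+BC+2B^\#),\\
\Delta_fC&=C-2(C^2+2C^\#+B^tB).
\end{align*}
\end{proposition}

Here $A^\#$ and $C^\#$ are the cofactor matrices. So is $B^\#$, up to a sign that depends on conventions. Of $B^\#$ we use only that $|\langle B,B^\#\rangle|=3|\det B|$.

Let us compare the argument below with the proof in \cite{LNW}, which refines that of \cite{NW08} and has three stages. First, a distributional inequality for the nonsmooth function $B_3/\sqrt{(A_1+A_2)(C_1+C_2)}$, built from the ordered eigenvalues of $A$, $C$ and the largest singular value of $B$, is integrated to show that $BB^t$ is a multiple of the identity. Second, this information and a constrained optimization give a sign to the reaction term in the equation for $|R|/S$, and another integration shows that $R/S$ is parallel. Third, the classification is taken from the proof of the main theorem of \cite{NW08a}.

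The function \eqref{function} does the work of the first two stages at once. It is smooth, and its reaction term has a sign at every curvature operator satisfying \eqref{pic}, with no prior information on $B$. The integration also yields $W=0$, so that the theorems of de Rham and Schur replace the third stage.

The framework is borrowed. Dividing the curvature by $S$ goes back to Hamilton \cite{Ham82}, and integration against $S^2e^{-f}$ is used for solitons in \cite{NW08a,PW,LNW}. The function $-\log\det$ is the standard barrier for the cone of positive definite matrices, and the bound of its gradient by its Hessian, which appears in \eqref{gradient}, is familiar from convex optimization \cite{NN}. What appears to be new is the choice of \eqref{function} and the inequality in Proposition \ref{algebra}.

\section{Proof of Theorem \ref{main}}

Passing to the universal cover, we assume that $M$ is simply connected and oriented. Put
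\[
a=\frac A\tau,\qquad b=\frac B\tau,\qquad c=\frac C\tau,\qquad
p=\begin{pmatrix}\id-a&0\\0&\id-c\end{pmatrix}=\frac23\Big(\id-\frac{6W}S\Big).
\]
Since $\tr a=\tr c=1$, positive isotropic curvature says that $p$ is positive definite. Hence
\[
h=|b|^2-\log\det p
\]
is a smooth function on $M$. By \eqref{traces} it differs from \eqref{function} by a constant. The operator
\[
L=\Delta_f+2\nabla_{\nabla\log\tau}
\]
is the Laplacian of the measure $d\mu=\tau^2e^{-f}dV$. In an orthonormal frame $\{e_\alpha\}$, let
\[
Y_\alpha=p^{-1/2}(\nabla_\alpha p)\,p^{-1/2},\qquad D=2|\nabla b|^2+\sum_\alpha|Y_\alpha|^2 .
\]
Note that $D\equiv0$ only if $R/S$ is parallel. Finally, define
\begin{align*}
G(a,b)={}&\tr\Big[(\id-a)^{-1}\big((1+|b|^2)a-a^2-2a^\#-bb^t\big)\Big]\\
&+(1+|b|^2)|b|^2-2\langle a,bb^t\rangle-6|\det b| .
\end{align*}

\begin{proposition}\label{differential}
The function $h$ satisfies
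\begin{gather}
Lh\ge D+2\tau\big(G(a,b)+G(c,b^t)\big),\label{Lh}\\
|\nabla h|^2\le(2|b|^2+6)\,D.\label{gradient}
\end{gather}
\end{proposition}

\begin{proof}
For any tensor $U$ we have $L(U/\tau)=\tau^{-1}\Delta_fU-\tau^{-2}U\Delta_f\tau$. By Lemma \ref{identities} and \eqref{traces}, $\Delta_f\tau=\tau-2\tau^2(1+|b|^2)$. Proposition \ref{blocks} therefore becomes
\begin{align*}
La&=2\tau\big((1+|b|^2)a-a^2-2a^\#-bb^t\big),\\
Lb&=2\tau\big((1+|b|^2)b-ab-bc-2b^\#\big),\\
Lc&=2\tau\big((1+|b|^2)c-c^2-2c^\#-b^tb\big).
\end{align*}
Since $\nabla_\alpha\log\det p=\tr Y_\alpha$ and $L\log\det p=\tr(p^{-1}Lp)-\sum_\alpha|Y_\alpha|^2$,
\[
Lh=D+2\langle b,Lb\rangle+\tr\big[(\id-a)^{-1}La\big]+\tr\big[(\id-c)^{-1}Lc\big].
\]
Substituting the three equations and using $|\langle b,b^\#\rangle|=3|\det b|$ gives \eqref{Lh}. As $Y_\alpha$ is a $6\times6$ matrix, $|\nabla_\alpha h|\le2|b||\nabla_\alpha b|+\sqrt6\,|Y_\alpha|$, and \eqref{gradient} follows from the Cauchy--Schwarz inequality.
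\end{proof}

Below, $\sum$ denotes the sum over the three cyclic permutations $(i,j,k)$ of $(1,2,3)$.

\begin{proposition}\label{algebra}
Let $a$ be a symmetric $3\times3$ matrix of trace $1$ with eigenvalues $a_1\le a_2\le a_3<1$, and put $E(a)=\sum a_i(a_j-a_k)^2$. Then for every real $3\times3$ matrix $b$,
\[
2G(a,b)\ge E(a)\ge0 .
\]
Moreover, $E(a)=0$ only if $a=\frac13\id$.
\end{proposition}

\begin{proof}
Since $a_1+a_2=1-a_3>0$, we have $a_3\ge a_2>0$ and $|a_i|<1$ for all $i$. Using $a_3-a_1\ge a_3-a_2\ge0$, we find
\[
E(a)\ge(a_1+a_2)(a_3-a_2)^2+a_3(a_2-a_1)^2 ,
\]
which proves the two assertions about $E$ alone.

Now work in an orthonormal basis that diagonalizes $a$. Let $x_i=(bb^t)_{ii}$ be the squared length of the $i$th row of $b$, and let $X=\sum x_i=|b|^2$. Because $a_j+a_k=1-a_i$, the $i$th diagonal entry of $(1+X)a-a^2-2a^\#-bb^t$ is
\[
(1+X)a_i-a_i^2-2a_ja_k-x_i=\tfrac12(a_j-a_k)^2+x_j+x_k+(1-a_i)\big(\tfrac32a_i-\tfrac12-X\big).
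\]
Dividing by $1-a_i$ and summing, we obtain
\[
G(a,b)=\sum\frac{\frac12(a_j-a_k)^2+x_j+x_k}{1-a_i}+X^2-2X-2\sum a_ix_i-6|\det b| .
\]
We estimate the coefficients of $(a_j-a_k)^2$ and of $x_i$ in the first sum by
\[
\frac1{1-a_i}\ge1+a_i,\qquad\frac1{1-a_j}+\frac1{1-a_k}\ge\frac4{1+a_i}=3-a_i+m_i^2,
\]
where $m_i=(1-a_i)/\sqrt{1+a_i}$. This gives
\begin{align*}
G(a,b)-\tfrac12E(a)
&\ge\tfrac12\sum(a_j-a_k)^2+X-3\sum a_ix_i+X^2+\sum m_i^2x_i-6|\det b|\\
&=\tfrac12\sum(a_j-a_k-x_j+x_k)^2+\sum(m_i^2x_i+3x_jx_k)-6|\det b| .
\end{align*}
The equality uses $\sum(a_j-a_k)(x_j-x_k)=3\sum a_ix_i-X$ and $\frac12\sum(x_j-x_k)^2=X^2-3\sum x_jx_k$.

By the arithmetic-geometric mean inequality and Hadamard's inequality,
\[
m_i^2x_i+3x_jx_k\ge2\sqrt3\,m_i\sqrt{x_1x_2x_3}\ge2\sqrt3\,m_i|\det b| .
\]
The function $(1-t)/\sqrt{1+t}=2(1+t)^{-1/2}-(1+t)^{1/2}$ is convex on $(-1,1)$ and equals $1/\sqrt3$ at $t=\frac13$, the mean of the $a_i$. So $\sum m_i\ge\sqrt3$ by Jensen's inequality. Hence $\sum(m_i^2x_i+3x_jx_k)\ge6|\det b|$, and $G(a,b)\ge\frac12E(a)$.
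\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{algebra}, applied to $(a,b)$ and $(c,b^t)$, turns \eqref{Lh} into
\[
Lh\ge D+\tau E(a)+\tau E(c),
\]
where all three terms on the right are nonnegative. Multiply by $\eta_r^2$ and integrate by parts. By \eqref{gradient} and \eqref{traces},
\begin{align*}
\int_M\eta_r^2\big(D+\tau E(a)+\tau E(c)\big)\,d\mu
&\le-2\int_M\eta_r\langle\nabla\eta_r,\nabla h\rangle\,d\mu\\
&\le\frac12\int_M\eta_r^2D\,d\mu+2\int_M(2|b|^2+6)|\nabla\eta_r|^2\,d\mu\\
&\le\frac12\int_M\eta_r^2D\,d\mu+3\int_M|\nabla\eta_r|^2|\Ric|^2e^{-f}.
\end{align*}
Absorb the first term on the right and let $r\to\infty$. Lemma \ref{cutoff} shows that $D$, $E(a)$ and $E(c)$ vanish identically. Thus $\Ric/S$ is parallel, and $a$ and $c$ equal $\frac13\id$, that is, $W=0$.

The eigenspaces of $\Ric/S$ form parallel distributions. No sum of them has rank two: otherwise $M$ would be a product of two surfaces by de Rham's theorem, and every term of \eqref{pic} would vanish for $e_1,e_2$ tangent to one factor and $e_3,e_4$ tangent to the other. So either there is a single eigenspace, or there are two, of ranks three and one.

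In the first case $M$ is Einstein by Schur's lemma. As $W=0$ and $S>0$, it has constant positive sectional curvature and is a round $\mathbb S^4$. In the second case de Rham's theorem gives $M=N^3\times\R$, where $N$ is complete and simply connected and its Ricci tensor is pointwise a positive multiple of its metric. By Schur's lemma $N$ is Einstein, and being three-dimensional it is a round $\mathbb S^3$.
\end{proof}

\begin{remark}
The relative weight of the two terms of $h$ is dictated by the soliton $\mathbb S^2\times\R^2$, whose curvature lies on the boundary of the cone \eqref{pic}. Replace $|b|^2$ by $\kappa|b|^2$ in $h$, so that the second line in the definition of $G$ is multiplied by $\kappa$. For $a=\diag(\varepsilon,\varepsilon,1-2\varepsilon)$ and $b=\diag(0,0,\sqrt X)$, the resulting expression tends to $(1-X)(1-\kappa X)$ as $\varepsilon\to0$. This is nonnegative near $X=1$, the value for $\mathbb S^2\times\R^2$, only if $\kappa=1$.
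\end{remark}

\end{document}
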